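\documentclass[prd,aps,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Normal Neutrino Ordering and an Atmospheric Sum Rule From a Local $SU(2)$ Horizontal Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuchimanchi and Mohapatra obtained an inverted neutrino spectrum from a local $SU(2)_H$ symmetry whose global anomaly requires two right handed neutrinos. Data now favor normal ordering. We show that their model cannot give this ordering for any couplings or vacuum direction. We then keep its gauge group and leptons and construct a renormalizable extension, with a softly broken $Z_4$, that fits present data. For arbitrary complex couplings it confines $\theta_{23}$ to a narrow band and fixes the Majorana phase up to a sign. If CP is broken only by the Dirac Yukawa couplings, the band collapses to a sum rule relating $\theta_{23}$ to $\theta_{12}$, $\theta_{13}$, $\delta$ and $m_2/m_3$. Its leading form is $\tan^2\theta_{23}\cos\theta_{12}=1$. At $\delta=\pi$ the full rule gives $\sin^2\theta_{23}=0.536$ or $0.578$, with corrections below $0.01$.
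\end{abstract}

\maketitle

\section{Introduction}

The seesaw mechanism~\cite{seesaw} explains why neutrinos are light, but it does not say how many right handed neutrinos there are or what sets their mass. Kuchimanchi and Mohapatra (KM)~\cite{km1} proposed an answer to both questions. If two lepton families form doublets of a local $SU(2)_H$, the Witten anomaly~\cite{witten} requires one more doublet. The right handed neutrinos can supply it, and they then become massive only when $SU(2)_H$ breaks. KM obtained an inverted spectrum and a correlation between the solar angle and $U_{e3}$. A supersymmetric version~\cite{km2}, also inverted, gave the sharper relation $|U_{e3}|^2\cos2\theta_{12}\simeq\Delta m^2_\odot/2\Delta m^2_A$.

The two sides of that relation are now measured to be $0.0087$ and $0.015$. Moreover, global fits that include JUNO and all atmospheric data prefer normal ordering by $\Delta\chi^2\simeq14$--$15$~\cite{valencia,nufit,bari}, although the preference is much weaker without the atmospheric samples~\cite{nufit}.

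Later work on $SU(2)$ and $U(2)$ flavor symmetries has taken other directions. Some models reproduce the data with free coefficients of order one~\cite{lz,antusch}. The $U(2)$ texture of Ref.~\cite{llz} determines the mass scale and the Majorana phases once the angles are given. The more rigid model of Ref.~\cite{bh} has difficulty with the solar angle. Refs.~\cite{ct,darme} concentrate on the signals of the new bosons. Sharp relations among the angles usually come from non-Abelian discrete groups, as in the Littlest Seesaw~\cite{king}. We know of no earlier local $SU(2)_H$ model that fits the normally ordered data and also predicts $\theta_{23}$.

In this paper we construct one. The gauge group, the leptons and the form of the Dirac mass matrices are those of KM. The new element is a Higgs sector whose vacuum gives the Majorana mass matrix diagonal entries of equal modulus, without making the two heavy neutrinos degenerate. Take normal ordering, so that $m_1=0$, and define
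\begin{equation}
\rho=\frac{m_2}{m_3},\qquad p\simeq|U_{\tau2}|^2,\qquad q\simeq|U_{\tau3}|^2,\qquad n=p+q .
\end{equation}
The exact $p$ and $q$ are defined in Sec.~IV. They differ from these values by a rotation of the $\tau$ row through less than $0.0075$ radians. We derive the following at tree level.

(i) For arbitrary complex couplings,
\begin{equation}
|p-nq|\le\rho\,(q-np). \label{band}
\end{equation}
For $\cos\delta\le0$, where the best fits lie, this places $\theta_{23}$ in the second octant.

(ii) If CP is broken only by the Yukawa couplings of the Higgs doublets, as in the standard model, Eq.~(\ref{band}) is an equality. A measurement of $\delta$ then fixes $\theta_{23}$ up to a twofold choice.

(iii) The Majorana phase, and hence the double beta decay mass $m_{\beta\beta}$, is determined by the oscillation parameters up to a twofold choice.

We also prove that normal ordering in the original model would require $m_3/m_2<1.54$, against the observed $5.8$. A change in the model is therefore necessary.

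\section{The extended $SU(2)_H$ model}

The fields are listed in Table~\ref{fields}. Quarks are neutral under both $SU(2)_H$ and $Z_4$. The $SU(2)_H^2U(1)_Y$ anomaly cancels between $\Psi$ and $E$. These two fields contain three $SU(2)_H$ doublets, and $N$ is the fourth required by the Witten anomaly. A third right handed neutrino, neutral under all the symmetries, would have no Yukawa coupling, so we omit it.

\begin{table}[h]
\caption{Field content. A field of charge $k$ is multiplied by $i^k$ under $Z_4$. The triplets are real. The last two rows are the additions to the content of Ref.~\cite{km1}.}
\label{fields}
\begin{tabular}{|c|c|c|}\hline
Field & $SU(3)_c\times SU(2)_L\times U(1)_Y\times SU(2)_H$ & $k$\\ \hline\hline
$\Psi=(\psi_1,\psi_2)_L$ & $(1,2,-1,2)$ & 0\\
$\psi_{3L}$ & $(1,2,-1,1)$ & 1\\
$E=(E_1,E_2)_R$ & $(1,1,-2,2)$ & 2\\
$E_{3R}$ & $(1,1,-2,1)$ & 1\\
$N=(N_1,N_2)_R$ & $(1,1,0,2)$ & 0\\ \hline
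$\phi_0$ & $(1,2,-1,1)$ & 0\\
$\Phi=(\Phi_1,\Phi_2)$ & $(1,2,-1,2)$ & 1\\
$\chi$ & $(1,1,0,2)$ & 1\\
$\vec T$ & $(1,1,0,3)$ & 2\\ \hline
$\phi'$ & $(1,2,-1,1)$ & 2\\
$\vec\Delta_1,\ \vec\Delta_2$ & $(1,1,0,3)$ & 0\\ \hline
\end{tabular}
\end{table}

We include every renormalizable term allowed by the gauge symmetry and $Z_4$, together with all the $Z_4$ breaking terms of dimension two. The latter are
\begin{equation}
V_{\rm soft}=\sum_{s=1,2}\mu_s^2\,\vec T\cdot\vec\Delta_s+(\mu'^2\phi_0^\dagger\phi'+{\rm h.c.}). \label{soft}
\end{equation}
Such terms require no $Z_4$ breaking counterterm of higher dimension, so this Lagrangian is closed under renormalization.

The fields $\phi'$ and $\vec\Delta_s$ have positive squared masses of order $M^2$. All other dimensionful parameters are of order the horizontal scale $v_H$, and
\begin{equation}
\eta\equiv v_H^2/M^2\ll1 .
\end{equation}
Small vevs are then induced for the heavy fields through soft mixing, a mechanism used for neutrino masses in Ref.~\cite{ma}. As usual, one combination of doublets is tuned to lie at the weak scale.

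Let $\epsilon=i\tau_2$ act on $SU(2)_H$ indices, and let a tilde denote $SU(2)_L$ conjugation. The complete set of lepton Yukawa couplings is
\begin{align}
-{\cal L}_Y={}&h_x\bar\Psi_i\phi_0N_i+h_y\bar\psi_3\,\epsilon_{ij}\Phi_iN_j
+\tfrac12\sum_s f_s\,\overline{N^c}\,\epsilon\,\vec\tau\cdot\vec\Delta_s\,N\nonumber\\
&+h_a\bar\Psi_i\tilde\phi'E_i+h_b\bar\Psi_i\,\epsilon_{ij}\tilde\Phi_jE_3
+h_c\bar\psi_3\tilde\Phi_iE_i+h_d\bar\psi_3\tilde\phi_0E_3+{\rm h.c.},
\end{align}
with complex coefficients. In the gauge where $\langle\Phi^0\rangle=(\kappa,0)$, the charged lepton, Dirac and Majorana mass matrices are
\begin{equation}
M_\ell=\begin{pmatrix}a&0&0\\0&a&b\\c&0&d\end{pmatrix},\qquad
M_D=\begin{pmatrix}x&0\\0&x\\0&y\end{pmatrix},\qquad
M_R=\begin{pmatrix}C&B\\B&C'\end{pmatrix}. \label{mats}
\end{equation}
The repeated entries $a$ and $x$ are consequences of $SU(2)_H$. In Sec.~III we show that the vacuum gives
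\begin{equation}
|C|=|C'| \label{key}
\end{equation}
up to relative corrections of order $\eta$, with $B$ unconstrained.

The five nonzero entries of $M_\ell$ link the six charged fields in an open chain, so rephasing the fields makes $a,b,c,d$ nonnegative. Rephasing $N_{1,2}$ then makes both entries $x$ positive. These operations change neither Eq.~(\ref{key}) nor the ratio $B^2/CC'$.

The light neutrino mass matrix ${\cal M}=-M_DM_R^{-1}M_D^T$ has rank two. Its upper $2\times2$ block is $-x^2M_R^{-1}$. Hence
\begin{equation}
|{\cal M}_{11}|=|{\cal M}_{22}|,\qquad
\frac{{\cal M}_{11}{\cal M}_{22}}{{\cal M}_{11}{\cal M}_{22}-{\cal M}_{12}^2}=\frac{CC'}{CC'-B^2}. \label{block}
\end{equation}
These indices refer to the gauge basis. We will find that $\psi_2$ is almost exactly the $\tau$ doublet.

\section{Naturalness of the vacuum alignment}

We now derive Eq.~(\ref{key}), working to leading order in $\eta$. The most general potential for $\chi$ and $\vec T$ is
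\begin{equation}
V=V_0(\chi^\dagger\chi,\vec T^{\,2})+\left(\mu\,\chi^T\epsilon\,\vec\tau\cdot\vec T\,\chi+{\rm h.c.}\right),
\end{equation}
where $V_0$ contains the mass and quartic terms. The term $\chi^\dagger\vec\tau\cdot\vec T\chi$ is forbidden by $Z_4$. Choose the mass terms so that $\langle\chi\rangle\ne0$, and use the gauge freedom to set $\langle\chi\rangle=(v_H,0)$ with $v_H>0$.

The only term that depends on the direction of $\vec T$ is then $2v_H^2\,{\rm Re}[\mu(T_1+iT_2)]$. It forces $\langle\vec T\rangle$ to be nonzero and to point along
\begin{equation}
\hat t=(\cos\theta,\sin\theta,0),\qquad \theta=\pi-\arg\mu .
\end{equation}
No relation among couplings is needed for this.

The vacuum is invariant under the product $R$ of the $Z_4$ generator and the gauge transformation ${\rm diag}(-i,i)$. Under $R$,
\begin{equation}
\phi_0,\ \Phi_1,\ (\vec\Delta_s)_3\ \text{ are even},\qquad
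\phi',\ \Phi_2,\ (\vec\Delta_s)_{1,2}\ \text{ are odd}.
\end{equation}

Consider the terms linear in $\vec\Delta_s$. Those that respect $Z_4$ also respect $R$, so they act only on the third component. An example is $\chi^\dagger\vec\tau\chi\cdot\vec\Delta_s$. The soft terms act along $\hat t$. Both kinds of source are of order $v_H^3$. The quadratic terms are $\frac12M^2_{ss'}\vec\Delta_s\cdot\vec\Delta_{s'}$, up to relative corrections of order $\eta$, and do not depend on direction. Therefore
\begin{equation}
\langle\vec\Delta_s\rangle=\alpha_s\,(0,0,1)+\beta_s\,\hat t,
\end{equation}
with real $\alpha_s,\beta_s$ of order $\eta v_H$. Eliminating the $\vec\Delta_s$ changes $V$ by terms of order $\eta v_H^4$, which shift $\langle\chi\rangle$ and $\langle\vec T\rangle$ by relative amounts of order $\eta$. With $\alpha=\sum f_s\alpha_s$ and $\beta=\sum f_s\beta_s$ we find
\begin{equation}
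M_R=\begin{pmatrix}\beta e^{i\theta}&-\alpha\\-\alpha&-\beta e^{-i\theta}\end{pmatrix}. \label{MR}
\end{equation}
Since $\alpha$ and $\beta$ are independent complex numbers, this is the general symmetric matrix obeying Eq.~(\ref{key}).

It remains to check that $\langle\Phi\rangle$ is parallel to $\langle\chi\rangle$. The allowed cubic term $\chi_i^*\phi_0^\dagger\Phi_i$ mixes $\phi_0$ with $\Phi_1$. The light Higgs doublet, which must contain $\phi_0$ to give mass to the quarks, is an eigenstate of this $R$ even block. The odd fields mix with it only through Eq.~(\ref{soft}), and each such mixing involves a heavy propagator. Thus $\langle\phi'\rangle$ and $\langle\Phi_2\rangle$ are of order $\eta v_{wk}$. A gauge rotation through an angle of order $\eta$ removes $\langle\Phi_2\rangle$. This makes the forms in Eq.~(\ref{mats}) exact and changes Eq.~(\ref{key}) only at relative order $\eta$.

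Suppose, in addition, that the potential and the couplings $f_s$ conserve CP, while $h_x,\dots,h_d$ stay complex. Under CP, $\chi\to\chi^*$, and each triplet $\vec X$ transforms as $\vec\tau\cdot\vec X\to\pm(\vec\tau\cdot\vec X)^*$. Invariance makes $\mu$ and $f_s$ real for the upper sign of their triplet and imaginary for the lower sign. Accordingly $\hat t$ lies along the first or the second axis, and in either case $\langle\vec T\rangle$ is CP invariant. The induced vevs $\langle\vec\Delta_s\rangle$ are unique, so they are CP invariant too. Each $f_s\,\epsilon\,\vec\tau\cdot\langle\vec\Delta_s\rangle$ is then a real matrix, and
\begin{equation}
B^2/CC'\ \text{ is real}. \label{real}
\end{equation}
For example, taking $\vec\Delta_1$ even and $\vec\Delta_2,\vec T$ odd gives arbitrary real $B$ and $C=C'$.

\section{Charged lepton spectrum}

Let $O$ be the orthogonal matrix whose columns are the left singular vectors of $M_\ell$, labeled by $l=e,\mu,\tau$. For normal ordering write
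\begin{equation}
{\cal M}=V\,{\rm diag}(0,m_2,m_3)\,V^T,\qquad V=OU ,
\end{equation}
where $U$ is the lepton mixing matrix, including all its phases. The exact definitions of $p$ and $q$ are
\begin{equation}
p=|V_{22}|^2,\qquad q=|V_{23}|^2 .
\end{equation}
The first column of $V$ is orthogonal to both columns of $M_D$. This gives
\begin{equation}
V_{11}=0,\qquad n=1-|V_{21}|^2=\frac{x^2}{x^2+|y|^2}. \label{null}
\end{equation}

We now show that $V_{11}=0$ forces $\psi_2$ to be close to the $\tau$ doublet. Besides the charged lepton masses, we use only $|U_{e1}|^2\ge0.66$, which holds at $3\sigma$~\cite{nufit}. The form of $M_R$ plays no role.

First, $V_{11}=0$ says that the neutrino in $\psi_1$ is orthogonal to $\nu_1$. The squared overlaps of $\nu_e$ with these two states add up to at most one, so $O_{1e}^2\le1-|U_{e1}|^2$. The length of the first row of $M_\ell$ then obeys
\begin{equation}
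a^2=\sum_l m_l^2O_{1l}^2\ge m_\mu^2(1-O_{1e}^2)\ge m_\mu^2|U_{e1}|^2 . \label{alow}
\end{equation}
Also $|M_\ell u|\ge a|u|$ for every $u$ in the plane $u_3=0$, so the middle singular value satisfies $m_\mu\ge a$. From $\det M_\ell=a^2d=m_em_\mu m_\tau$ we get
\begin{equation}
\frac{d}{m_\tau}\le\frac{m_e}{m_\mu|U_{e1}|^2}. \label{dup}
\end{equation}

Second, the vector $M_\ell^TO_{\cdot e}$ has length $m_e$. Its first two components give
\begin{equation}
|aO_{1e}+cO_{3e}|\le m_e,\qquad a|O_{2e}|\le m_e .
\end{equation}
Here $m_e/a<0.006$ and $|O_{1e}|<0.584$, so $|O_{3e}|>0.81$. It follows that $c/a<0.59/0.81<1$, and hence $a^2+c^2\le2m_\mu^2$.

Third, let $r$ be the unit right singular vector of the $\tau$, and put $\varepsilon^2=O_{1\tau}^2+O_{3\tau}^2$. The singular value equations include
\begin{equation}
m_\tau(O_{1\tau},O_{3\tau})=r_1(a,c)+(0,dr_3),\qquad m_\tau r_1=aO_{1\tau}+cO_{3\tau}.
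\end{equation}
They imply $m_\tau\varepsilon\le(a^2+c^2)\varepsilon/m_\tau+d$. With Eq.~(\ref{dup}),
\begin{equation}
\varepsilon\le\frac{m_e}{m_\mu|U_{e1}|^2}\left(1-\frac{2m_\mu^2}{m_\tau^2}\right)^{-1}<0.0074 . \label{eps}
\end{equation}
Since $O_{2\tau}^2=1-\varepsilon^2$, the unit vectors $(|V_{2i}|)$ and $(|U_{\tau i}|)$ differ by an angle of at most $\arcsin\varepsilon$. This is the bound quoted in the Introduction. Together with $|U_{\tau1}|^2\le0.34$, it gives $n>0.65$. The data also require $|U_{\tau1}|>0.27$~\cite{nufit}, so $n<1$.

We can now exclude normal ordering in the model of Ref.~\cite{km1}. There the third right handed neutrino is decoupled, and $M_R$ comes from one real triplet. For any complex couplings and any $\langle\Phi\rangle$, a gauge rotation brings the matrices to the form (\ref{mats}), so the results above apply. For any direction of the triplet, $M_R$ is a number $M_N>0$ times a unitary matrix. The columns of $M_D$ are orthogonal, with lengths $x$ and $(x^2+|y|^2)^{1/2}$. Both nonzero neutrino masses therefore lie between $x^2/M_N$ and $(x^2+|y|^2)/M_N$. By Eq.~(\ref{null}),
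\begin{equation}
m_3/m_2\le1/n<1.54 , \label{nogo}
\end{equation}
whereas the data give $5.8$. The matrix (\ref{MR}) escapes this bound because it is proportional to a unitary matrix only when $\alpha\beta^*$ is real.

\section{Atmospheric and solar mixing angle connection}

Because $V_{11}=0$, the orthonormality of the first two rows of $V$ gives
\begin{equation}
(V_{12},V_{13})=e^{i\gamma}\,(V_{23}^*,-V_{22}^*)/\sqrt n
\end{equation}
for some phase $\gamma$. Hence
\begin{gather}
{\cal M}_{11}=\frac{e^{2i\gamma}}{n}\left(m_2V_{23}^{*2}+m_3V_{22}^{*2}\right),\qquad
{\cal M}_{22}=m_2V_{22}^2+m_3V_{23}^2,\nonumber\\
{\cal M}_{11}{\cal M}_{22}-{\cal M}_{12}^2=e^{2i\gamma}\,n\,m_2m_3 . \label{entries}
\end{gather}
Define the Majorana phase by $\varphi=\arg(V_{22}^2/V_{23}^2)$. The condition $|{\cal M}_{11}|=|{\cal M}_{22}|$ becomes
\begin{equation}
F(\varphi)\equiv|p+\rho qe^{i\varphi}|^2-n^2|q+\rho pe^{i\varphi}|^2=0 ,
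\end{equation}
that is,
\begin{equation}
\cos\varphi=\frac{n^2q^2-p^2-\rho^2(q^2-n^2p^2)}{2\rho\,pq\,(1-n^2)} . \label{phase}
\end{equation}
This fixes $\varphi$ up to a sign, which is result (iii).

Since $n<1$, $F$ increases with $\cos\varphi$. A solution exists if and only if $F(\pi)\le0\le F(0)$. The condition $F(0)\ge0$ is $p+\rho q\ge n(q+\rho p)$, or
\begin{equation}
p-nq\ge-\rho(q-np). \label{low}
\end{equation}
As $n>2\rho$, it implies $p>\rho q$. The condition $F(\pi)\le0$ is $|p-\rho q|\le n|q-\rho p|$. It implies $(p^2-q^2)(1-\rho^2)\le0$, so $q\ge p$. Both moduli can therefore be removed, leaving
\begin{equation}
p-nq\le\rho(q-np). \label{up}
\end{equation}
Conversely, Eqs.~(\ref{low}) and (\ref{up}) give $F(0)\ge0$ and $0<p-\rho q\le n(q-\rho p)$, so that $F(\pi)\le0$. This proves result (i).

Next insert Eq.~(\ref{entries}) into the second relation of Eq.~(\ref{block}):
\begin{equation}
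\frac{CC'}{CC'-B^2}=\frac{\rho(p^2+q^2)+pq\,(e^{-i\varphi}+\rho^2e^{i\varphi})}{\rho\,n^2}. \label{ratio}
\end{equation}
The imaginary part of the right side is $-(1-\rho^2)pq\sin\varphi/(\rho n^2)$. Thus Eq.~(\ref{real}) holds exactly when $\varphi=0$ or $\pi$. In that case we obtain the sum rule
\begin{equation}
\boxed{\ \frac{nq-p}{q-np}=\pm\frac{m_2}{m_3}\ } \label{sum}
\end{equation}
with the upper sign for $\varphi=0$ and the lower sign for $\varphi=\pi$. This proves result (ii). The Dirac phase $\delta$ need not be $0$ or $\pi$, since the Dirac Yukawa couplings are complex.

In the standard parametrization, neglecting $\varepsilon$,
\begin{equation}
p=|c_{12}s_{23}+s_{12}c_{23}s_{13}e^{i\delta}|^2,\qquad q=c_{23}^2c_{13}^2 . \label{pq}
\end{equation}
For $\rho,\theta_{13}\to0$, Eqs.~(\ref{band}) and (\ref{sum}) both reduce to $p(1-q)=q^2$, or
\begin{equation}
\tan^2\theta_{23}\,\cos\theta_{12}=1 .
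\end{equation}
The observed solar angle then gives $\sin^2\theta_{23}=0.545$.

The model imposes no further constraint on the oscillation parameters. To see this, take any $U$ in the experimentally allowed range. For $m_\mu/2\le a\le m_\mu$, the characteristic polynomial of $M_\ell M_\ell^T$ has the correct roots if
\begin{equation}
d=\frac{m_em_\mu m_\tau}{a^2},\qquad b^2+c^2=\sum_lm_l^2-2a^2-d^2,\qquad
b^2c^2=\frac{(a^2-m_e^2)(m_\mu^2-a^2)(m_\tau^2-a^2)}{a^2}.
\end{equation}
These equations match its determinant, its trace and its value at $a^2$. They have a continuous solution with $b>c\ge0$.

Now consider the quantity $|O_{1e}U_{e1}|-|O_{1\mu}U_{\mu1}|-|O_{1\tau}U_{\tau1}|$. At $a=m_\mu$ we have $c=0$ and $\psi_1$ is the muon doublet, so it is negative. At $a=m_\mu/2$ the first inequality of Eq.~(\ref{alow}) gives $O_{1e}^2\ge3/4$, so it is positive. It therefore vanishes at some $a$ in between, where the unphysical row phases of $U$ can be chosen to give $V_{11}=0$.

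If the resulting $p$ and $q$ obey Eq.~(\ref{band}), choose the Majorana phase by Eq.~(\ref{phase}) and set $y/x=-V_{21}^*/V_{31}^*$. The columns of $M_D$ then span the range of ${\cal M}$. Hence ${\cal M}=-M_DM_R^{-1}M_D^T$ for a matrix $M_R$ obeying Eq.~(\ref{key}), and any such matrix has the form (\ref{MR}). On the boundary of Eq.~(\ref{band}) it also obeys Eq.~(\ref{real}).

For numerical values we take $s_{12}^2=0.3033$, $s_{13}^2=0.02212$, $\Delta m^2_{21}=7.42\times10^{-5}\ {\rm eV}^2$ and $\Delta m^2_{31}=2.506\times10^{-3}\ {\rm eV}^2$ from Ref.~\cite{valencia}. Then $\rho=0.1721$ and
\begin{equation}
p=0.0067+0.6900\,s_{23}^2+0.1367\,s_{23}c_{23}\cos\delta,\qquad q=0.9779\,c_{23}^2 .
\end{equation}
With $\zeta=\arg(c_{12}s_{23}+s_{12}c_{23}s_{13}e^{i\delta})$, the double beta decay mass is
\begin{equation}
m_{\beta\beta}=\left|m_2s_{12}^2c_{13}^2\,e^{i(\varphi+2\delta-2\zeta)}+m_3s_{13}^2\right| .
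\end{equation}
Table~\ref{pred} lists the solutions of Eq.~(\ref{sum}).

\begin{table}[h]
\caption{The two branches of the sum rule for $\varepsilon=0$. For general complex couplings, $\sin^2\theta_{23}$ lies between them.}
\label{pred}
\begin{tabular}{|c||c|c||c|c|}\hline
 & \multicolumn{2}{c||}{$\varphi=0$} & \multicolumn{2}{c|}{$\varphi=\pi$}\\
$\cos\delta$ & $\sin^2\theta_{23}$ & $m_{\beta\beta}$ (meV) & $\sin^2\theta_{23}$ & $m_{\beta\beta}$ (meV)\\ \hline\hline
$-1$ & 0.536 & 3.7 & 0.578 & 1.4\\
$-1/2$ & 0.527 & 2.0 & 0.563 & 3.4\\
$0$ & 0.519 & 1.5 & 0.549 & 3.6\\
$1/2$ & 0.511 & 2.4 & 0.535 & 3.1\\
$1$ & 0.504 & 3.7 & 0.522 & 1.4\\ \hline
\end{tabular}
\end{table}

To first order, the rotation in Eq.~(\ref{eps}) moves an entry for $\sin^2\theta_{23}$ by at most about $\varepsilon$, that is, by less than $0.008$. The errors of the inputs contribute about $0.002$. Standard model running below the seesaw scale distorts the $\tau$ row at the level of $10^{-5}$. We have not computed loop thresholds at the heavy scales.

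The best fit of Ref.~\cite{valencia} is $\sin^2\theta_{23}=0.546^{+0.017}_{-0.024}$ and $\delta=194^\circ$. There $|p-nq|=0.021$ and $\rho(q-np)=0.035$, so it lies inside the band, with $\cos\varphi=0.46$.

Near $\delta=\pi$, the $\varphi=0$ branch lies within the $1\sigma$ range of $\theta_{23}$ in Refs.~\cite{valencia,bari} and in one of the two analyses of Ref.~\cite{nufit}. It lies outside $1\sigma$ but within $3\sigma$ in the other. The $\varphi=\pi$ branch is disfavored there at about $2$--$3\sigma$. The octant is still open: the best fits of Refs.~\cite{nufit,bari} are $0.480$ and $0.491$, and confirmation of either value would exclude the normally ordered model. These comparisons use the published one dimensional ranges and are not a likelihood analysis.

As an example, take $\delta=\pi$ on the $\varphi=0$ branch, where $n=0.762$. Up to terms of order $\varepsilon$, the condition $V_{11}=0$ gives $a=m_\mu|U_{e1}|/\sqrt n$ and $c=m_\mu|U_{\mu1}|/\sqrt n$. With Eqs.~(\ref{null}) and (\ref{ratio}) we find
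\begin{equation}
(b,a,c,d)\simeq(1774,\ 100,\ 34,\ 9.6)\ {\rm MeV},\qquad |y/x|\simeq0.56,\qquad |B/C|\simeq0.70 .
\end{equation}
The charged lepton masses need no cancellation between entries. The value of $a$ corresponds to $\eta\sim10^{-3}$ for $h_a\sim1$. One may take $v_H\sim10^{12}$ GeV, $M\sim3\times10^{13}$ GeV, $|C|\sim10^9$ GeV and $x\sim0.1$ GeV. Corrections of order $\eta$ are then smaller than those of order $\varepsilon$, and all new particles are far too heavy to cause observable lepton flavor violation.

\section{Conclusions and outlook}

The anomaly argument of KM for two right handed neutrinos is compatible with normal ordering, but their minimal Higgs sector is not, as Eq.~(\ref{nogo}) shows. Adding two heavy triplets and one heavy doublet, with a softly broken $Z_4$, gives a renormalizable model that fits the data. Its vacuum alignment follows from the most general potential. The old correlation between the solar angle and $U_{e3}$ is replaced by the band (\ref{band}) for general couplings, and by the sum rule (\ref{sum}) when the potential and the Majorana couplings conserve CP. Measurements of $\theta_{23}$ and $\delta$ at DUNE and Hyper-Kamiokande can test both. The model also has $m_1=0$, and so $\sum m_i=0.059$ eV.

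The model does not predict everything. Normal ordering is taken from experiment, and we have not analyzed the inverted solutions. The values of $\theta_{12}$, $\theta_{13}$ and $m_2/m_3$ are fitted, so models based on non-Abelian discrete groups~\cite{king} still have fewer continuous parameters. The hierarchy of mass scales is assumed. What is gained is a prediction for the atmospheric angle from the same gauge symmetry that accounts for the existence and mass of the right handed neutrinos. Extending that symmetry to the quarks is left open.

\end{document}
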